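\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathcal{E}_{\textup{ah}}}
\newcommand{\Aio}{\mathcal{A}_{\textup{i.o.}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Eventually always hitting points in infinite measure]{An exact zero--one law for eventually always hitting points in infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when almost every point is eventually always hitting for nested targets $B_m$, in systems whose invariant measure may be infinite. We assume that a first return map to some interval mixes well. Nothing is assumed about the distribution of the return time or the regularity of the shrinking rate. The answer is a series test which holds for every centre, and also for every recurrent Markov chain. For almost every centre we identify the test as the Robbins--Siegmund criterion with time replaced by local time. For the Manneville--Pomeau map with $\alpha>1$ the condition is $\sum m^{-1-1/\alpha}\mu(B_m)^{-1}<\infty$, which closes the polynomial gap left by Kirsebom, Kunde and Persson. The main tool is a Borel--Cantelli lemma for almost invariant sets.
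\end{abstract}

\maketitle

\section{Introduction and setup}

Let $T\colon X\to X$ be a conservative and ergodic map preserving a $\sigma$-finite measure $\mu$, and let $B_1\supset B_2\supset\cdots$ be measurable sets, called \emph{targets}. We say that a set has \emph{full measure} if its complement is null. The classical shrinking target problem asks for the measure of
\[
\Aio=\{x: T^mx\in B_m \text{ for infinitely many } m\}.
\]
We are mainly interested in its uniform counterpart, named by Kelmer \cite{Kelmer}. Write $\tau_B(x)=\inf\{n\ge0:T^nx\in B\}$.

\begin{defn}[Eventually always hitting]
The set of \emph{eventually always hitting} points is
\[
\E=\{x:\tau_{B_m}(x)<m\text{ for all sufficiently large } m\}.
\]
\end{defn}

If $B_m=\{\phi>u_m\}$, then $x\in\E$ means that $u_m$ is an eventual lower bound for the running maximum of $\phi$ along the orbit of $x$. For independent observations with $\mu(B_m)\to0$, the problem was solved by Klass \cite{Klass}, after work of Barndorff-Nielsen \cite{BN} and Robbins and Siegmund \cite{RS}. In that case $\E$ has full measure if and only if
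\begin{equation}\label{eq:klass}
m\mu(B_m)\to\infty\qquad\text{and}\qquad\sum_m\mu(B_m)e^{-m\mu(B_m)}<\infty .
\end{equation}
For exponentially mixing interval maps, Kirsebom, Kunde and Persson \cite{KKP} placed the threshold between $1/m$ and $(\log m)^2/m$. Kleinbock, Konstantoulas and Richter \cite{KKR} found the order $(\log\log m)/m$ for Bernoulli schemes and the Gau\ss{} map. Holland, Kirsebom, Kunde and Persson \cite{HKKP} then obtained the series in \eqref{eq:klass} for piecewise expanding maps, typical centres and sufficiently regular radii.

These sharp results concern probability measures. In infinite measure, limit distributions of hitting times are known \cite{RZ}, but as far as we know only the exponent of the threshold for $\E$ has been determined \cite{GHPZ,KKP}. For the Manneville--Pomeau map with $\alpha>1$, it is shown in \cite{KKP} that $\E$ is null if $\mu(B_m)\le m^{-1/\alpha-\varepsilon}$ and has full measure if $\mu(B_m)\ge m^{-1/\alpha+\varepsilon}$. The method is to induce, and to bound separately the number of returns needed to hit a target and the time these returns take. This loses precision, because the two quantities are exceptionally large at different moments. There is a second difficulty. A miss is now typically caused by one very long excursion, and the same excursion may cause misses at arbitrarily many scales.

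In this paper we give an exact criterion, for an arbitrary distribution of the length of the excursions.

\subsection{Main results for specific systems}

\begin{theorem}[The Manneville--Pomeau map]\label{thm:MP}
Let $\alpha\ge1$, and let $T\colon[0,1)\to[0,1)$ be given by $Tx=x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and $Tx=2x-1$ on $[\frac12,1)$. Let $\mu$ be its absolutely continuous invariant measure. Let $B_m$ be nested intervals with $0<\mu(B_m)\to0$, centred at a point whose orbit does not contain $0$. Put
\[
\Sigma=\sum_{m}\frac1{m^{1+1/\alpha}\mu(B_m)}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $\Sigma=\infty$, then $\mu(\E)=0$.
\item If $\Sigma<\infty$ and $\alpha>1$, then $\E$ has full measure. The same holds for $\alpha=1$ if $m\mu(B_m)/\log m$ is eventually non-decreasing.
\item The set $\Aio$ has full measure if $\sum m^{1/\alpha-1}\mu(B_m)=\infty$ (for $\alpha>1$) or $\sum\mu(B_m)/\log m=\infty$ (for $\alpha=1$). Otherwise it is null.
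\end{enumerate}
\end{theorem}

For example, if $\alpha>1$ and $\mu(B_m)=m^{-1/\alpha}(\log m)^s$, then $\E$ has full measure exactly when $s>1$. The same is true if $\alpha=1$ and $\mu(B_m)=m^{-1}\log m\,(\log\log m)^s$.

Theorem~\ref{thm:MP} is a special case of a general law. Let $Y\subset X$ have finite positive measure, and scale $\mu$ so that $\mu(Y)=1$. Let $R$ be the first return time to $Y$ and $S=T^R$ the first return map. Put
\[
L_m(x)=\#\{0\le n<m:T^nx\in Y\},\qquad a(t)=\frac{t}{\int_Y\min(R,t)\dd\mu}.
\]
Thus $L_m$ is the local time in $Y$, and $a(m)$ is its typical size.

\begin{theorem}[Maps with an expanding first return map]\label{thm:main}
Suppose that $Y$ is an interval, and that $S$ is a mixing Gibbs--Markov map, or a mixing Rychlik map with invariant density bounded away from zero. Suppose that $R$ is constant on each branch. Let $B_m\subset Y$ be nested intervals with $0<\mu(B_m)\to0$. Then each of $\E$ and $\Aio$ is null or of full measure, and the following hold.
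\begin{enumerate}[label=(\alph*)]
\item $\E$ has full measure if and only if
\[
\sum_{j}\mu\{x\in Y:\tau_{B_m}(x)\ge m\text{ for some $m$ with }2^{-j-1}<\mu(B_m)\le2^{-j}\}<\infty.
\]
\item For almost every $y\in Y$, and every such sequence centred at $y$, the set $\E$ has full measure if and only if
\begin{equation}\label{eq:RS}
a(m)\mu(B_m)\to\infty\quad\text{and}\quad
\sum_m\mu(B_m)\int_{Y\cap T^{-m}Y}e^{-\mu(B_m)L_m}\dd\mu<\infty.
\end{equation}
\item Suppose that $\int_Y\min(R,m)\dd\mu\le Cm\,\mu\{x\in Y:R\ge m\}$ for all $m$, and that the $B_m$ shrink to a point whose $S$-orbit stays in the interiors of the branches. Then $\E$ has full measure if and only if $x\mapsto1/\mu(B_{R(x)})$ is integrable on $Y$.
\item In the Gibbs--Markov case, $\Aio$ has full measure if and only if
\[
\sum_m\bigl(a(m+1)-a(m)\bigr)\mu(B_m)=\infty.
\]
\end{enumerate}
\end{theorem}

Parts (a), (b) and (d) make no assumption on the tail of $R$. If $Y=X$, then $L_m=a(m)=m$ and \eqref{eq:RS} becomes \eqref{eq:klass}. By Karamata's theorem, (c) covers all regularly varying tails with index in $(-1,0]$.

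The test in (a) has the form of Wiener's test in potential theory. It holds for much more general targets, once measure is replaced by capacity.

\begin{theorem}[Recurrent Markov chains]\label{thm:MC}
Let $(X_n)$ be an irreducible recurrent Markov chain on a countable set, started at $o$. Let $V_1\supset V_2\supset\cdots$ be non-empty sets of states with empty intersection, and let $\lambda_m$ be the probability of visiting $V_m$ before returning to $o$. Let $W_m$ be the event that $X_0,\dots,X_{m-1}\notin V_m$. Then the probability that infinitely many $W_m$ occur is $0$ or $1$, according as
\[
\sum_j\PP\bigl(W_m\text{ occurs for some $m$ with }2^{-j-1}<\lambda_m\le2^{-j}\bigr)
\]
converges or diverges.
\end{theorem}

For the simple random walk on $\mathbb Z$, with $V_m=\{|z|>u_m\}$ or $V_m=\{z>u_m\}$, this is the question answered by the integral tests of Chung \cite{Chung} and Hirsch \cite{Hirsch}.

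\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains our standing assumption and three lemmas. In Section~\ref{sec:test} we prove the series test. The idea is that a miss remains a miss if we put in front of the orbit a segment which avoids the target. The set of misses at a given scale is therefore almost invariant, and its correlation with an earlier scale is controlled by an ergodic average. In Section~\ref{sec:RS} we evaluate the series for typical centres. Section~\ref{sec:io} treats $\Aio$, and in Section~\ref{sec:examples} we deduce Theorems~\ref{thm:MP}, \ref{thm:main} and \ref{thm:MC}.

\section{Preliminaries on first return maps}\label{sec:prelim}

We begin with the zero--one law, which for $\E$ goes back to \cite{KKP,KKR}.

\begin{lemma}\label{lem:01}
If $\mu(\bigcap B_m)=0$, then each of $\E$ and $\Aio$ is null or of full measure.
\end{lemma}

\begin{proof}
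If $x\in\E\setminus\bigcap B_m$, then $\tau_{B_m}(Tx)=\tau_{B_m}(x)-1$ for large $m$, so $Tx\in\E$. Since the targets are nested, $T\Aio\subset\Aio$. Hence almost no orbit leaves either set. But in a conservative ergodic system, almost every orbit enters any given set of positive measure.
\end{proof}

Let $Y$, $R$ and $S$ be as in the introduction. Put $\nu=\mu|_Y$, an $S$-invariant ergodic probability measure, and $R_k=\sum_{i<k}R\circ S^i$. Suppose that $Y$ is identified with a bounded interval, on which $\nu$ is a Borel measure without atoms. Suppose also that $\cP$ is a countable partition (mod $0$) of $Y$ into intervals, on each of which $R$ is constant and $S$ is continuous and strictly monotone. The elements of $\cP_k=\bigvee_{i<k}S^{-i}\cP$ are intervals, called \emph{$k$-cylinders}. We put $\cP_0=\{Y\}$.

\begin{defn}\label{def:section}
We call $Y$ a \emph{mixing section} if there are $C_0>0$, $\theta\in(0,1)$ and weights $c_w$, with $\sum_{w\in\cP_k}c_w\le C_0$ for each $k\ge0$, such that
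\begin{equation}\label{eq:H}
|\nu(J\cap S^{-k-\ell}E)-\nu(J)\nu(E)|\le c_w\theta^\ell\nu(E)
\end{equation}
for all intervals $J\subset w\in\cP_k$, all measurable $E\subset Y$ and all $k,\ell\ge0$. If moreover $c_w\le C_0\nu(w)$, we call $Y$ a \emph{Gibbs section}.
\end{defn}

For $k=0$ this is the decay of correlations for $L^1$ against $BV$ used in \cite{KKP}. \emph{From now on $Y$ is a mixing section.} The letters $C$ and $c$ denote positive constants which may change from line to line.

A set $A\subset Y$ has \emph{type $(k,Q)$} if it meets each $k$-cylinder in a union of at most $Q$ intervals. For such a set, summing \eqref{eq:H} gives
\begin{equation}\label{eq:type}
|\nu(A\cap S^{-k-\ell}E)-\nu(A)\nu(E)|\le C_0Q\theta^\ell\nu(E).
\end{equation}
By linearity we may replace $1_E$ by any non-negative function.

The function $a$ is continuous and non-decreasing on $[1,\infty)$, with $a(1)=1$ and $a(t)\to\infty$. Its use below is the truncation method of renewal theory, compare \cite{Erickson}.

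\begin{lemma}\label{lem:clock}
If $f\ge0$ is bounded and constant on the elements of $\cP$, then
\begin{equation}\label{eq:var}
\Var\Bigl(\sum_{i<k}f\circ S^i\Bigr)\le Ck\|f\|_\infty\int f\dd\nu.
\end{equation}
Moreover, $\nu(R_k\ge t)\le k/a(t)$ and $\nu(R_k<t)\le Ca(t)/k$ for all $k,t\ge1$.
\end{lemma}

\begin{proof}
The sets $\{f>s\}$ have type $(1,1)$. By \eqref{eq:type}, the covariance of $f$ and $f\circ S^n$ is therefore at most $C_0\theta^{n-1}\|f\|_\infty\int f\dd\nu$ for $n\geq 1$, which gives \eqref{eq:var}. Now take $f=\min(R/t,1)$ and $Z=\sum_{i<k}f\circ S^i$. Then $Z$ has mean $k/a(t)$, and $R_k\ge t$ if and only if $Z\ge1$. The two bounds follow from the inequalities of Markov and Chebyshev, the second being trivial if $k<2a(t)$.
\end{proof}

For $D\subset Y$, let $\sigma_D(x)=\inf\{k\ge0:S^kx\in D\}$.

\begin{lemma}\label{lem:avoid}
Fix $Q$. If $D$ has type $(1,Q)$ and $\lambda=\nu(D)>0$ is small enough, then
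\[
\nu(\{\sigma_D\ge k\}\cap S^{-k}E)\le Ce^{-c\lambda k}\nu(E)
\]
for all $k$ and $E$, with $C$ and $c$ independent of $D$.
\end{lemma}

\begin{proof}
Let $h=\lceil1/\lambda\rceil$ and $Z=\sum_{i<h}1_D\circ S^i$. The mean of $Z$ lies in $[1,2]$, and its second moment is bounded by \eqref{eq:type}. Hence $\nu(\sigma_D<h)=\nu(Z>0)\ge2c_1$ for some constant $c_1>0$. The set $\{\sigma_D\ge h\}$ has type $(h,hQ+1)$, so for small $\lambda$,
\[
\nu(\{\sigma_D\ge h\}\cap S^{-2h}E)\le\bigl(1-2c_1+C_0(hQ+1)\theta^h\bigr)\nu(E)\le(1-c_1)\nu(E).
\]
Apply this $\lfloor k/(2h)\rfloor$ times.
\end{proof}

The targets need not lie in $Y$. The \emph{shadow} of $B\subset X$ is $\hat B=\{x\in Y:\tau_B(x)<R(x)\}$. We put $\lambda_m=\nu(\hat B_m)$, which equals $\mu(B_m)$ if $B_m\subset Y$.

\begin{defn}\label{def:tame}
The targets are \emph{tame} if $0<\lambda_m\to0$ and there is a $Q\ge1$ with the following property. For $w\in\cP$ and $0\le l<R(w)$, every set $w\cap T^{-l}B_m$ is an interval or empty. Moreover, for each $w$, all but at most $Q$ of these $l$ are such that $w\cap T^{-l}B_m\in\{\emptyset,w\}$ for every $m$. The remaining $l$ are called \emph{exceptional}.
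\end{defn}

Nested intervals in $Y$ with $0<\mu(B_m)\to0$ are tame, with $Q=1$. Shadows of tame targets have type $(1,Q)$. Kac's formula $\mu(B)=\int\sum_{l<R}1_B\circ T^l\dd\nu$ shows that $\mu(\bigcap B_m)=0$, so Lemma~\ref{lem:01} applies. We divide time into finite \emph{levels}, and consider the set of misses at each level:
\[
I_j=\{m:2^{-j-1}<\lambda_m\le2^{-j}\},\qquad
A_j=\bigcup_{m\in I_j}\{x\in Y:\tau_{B_m}(x)\ge m\}.
\]
Then $Y\setminus\E=\limsup A_j$. Empty levels are omitted throughout.

\section{Necessary and sufficient conditions for full measure}\label{sec:test}

\subsection{A Borel--Cantelli lemma for almost invariant sets}

We use the Kochen--Stone inequality \cite{KS}: if $\sum\PP(A_j)=\infty$, then
\begin{equation}\label{eq:KS}
\PP(\limsup A_j)\ge\limsup_{n\to\infty}\frac{\bigl(\sum_{j\le n}\PP(A_j)\bigr)^2}{\sum_{i,j\le n}\PP(A_i\cap A_j)}.
\end{equation}
Estimate \eqref{eq:pair} below is modelled on the bound $\sqrt{m/n}$ for the maximal correlation between the sums of the first $m$ and the first $n$ terms of an i.i.d.\ sequence \cite{DKS}. That bound relies on exchangeability. Here we use almost invariance instead.

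\begin{prop}\label{prop:BC}
Let $S$ preserve a probability measure $\PP$. Let $A_j$ and $D_j$ be measurable sets and put $p_j=\PP(A_j)$. Suppose that there are $C$ and $\theta\in(0,1)$ such that, for all large $j$,
\begin{enumerate}[label=(\roman*)]
\item $S^{-1}A_j\setminus D_j\subset A_j$;
\item $\PP(D_j)\le2^{-j}$, and $\PP(D_j\cap S^{-n}E)\le(2^{-j}+C\theta^n)\PP(E)$ for all $E$ and all $n\ge1$;
\item $\sum_{n\ge0}\bigl(\PP(A_j\cap S^{-n}A_j)-p_j^2\bigr)^+\le C2^jp_j$.
\end{enumerate}
If $\sum p_j=\infty$, then $\PP(\limsup A_j)\ge\frac12$.
\end{prop}

\begin{proof}
Choose $n_0$ with $\sum_{n>n_0}C\theta^n\le\frac14$. Let $i<j$ be large, and put $E=A_i\cap A_j$ and $K=2^{j-2}$. For $k<K$, let $H_k$ be the set of $x$ such that none of $x,\dots,S^{k-1}x$ lies in $D_j$. By (ii),
\[
\PP(S^{-k}E\setminus H_k)\le\sum_{n=1}^k\PP(D_j\cap S^{-n}E)\le n_02^{-j}+\tfrac12\PP(E).
\]
By (i) we have $H_k\cap S^{-k}E\subset A_j\cap S^{-k}A_i$. Since $\PP(S^{-k}E)=\PP(E)$, it follows that
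\[
\PP(E)\le2\PP(A_j\cap S^{-k}A_i)+2n_02^{-j}.
\]
We average this over $k<K$. By (iii), the function $W=K^{-1}\sum_{k<K}1_{A_i}\circ S^k$ has variance at most $C2^{i-j}p_i$. Also $\int_{A_j}W\dd\PP\le p_ip_j+(p_j\Var W)^{1/2}$. Therefore
\begin{equation}\label{eq:pair}
\PP(A_i\cap A_j)\le2p_ip_j+C2^{-(j-i)/2}\sqrt{p_ip_j}+C2^{-j}.
\end{equation}
With $s_n=\sum_{j\le n}p_j$ and $2\sqrt{p_ip_j}\le p_i+p_j$, we get $\sum_{i,j\le n}\PP(A_i\cap A_j)\le2s_n^2+Cs_n+C$. Now apply \eqref{eq:KS}.
\end{proof}

\subsection{The series test}

\begin{theorem}\label{thm:wiener}
For tame targets, $\E$ has full measure if $\sum_j\nu(A_j)<\infty$, and is null otherwise.
\end{theorem}

\begin{proof}
The convergent case follows from the Borel--Cantelli lemma and Lemma~\ref{lem:01}. In the divergent case it suffices, again by Lemma~\ref{lem:01}, to verify the hypotheses of Proposition~\ref{prop:BC}. Put $p_j=\nu(A_j)$.

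Let $D_j$ be the shadow of the first target of level $j$. If $x\notin D_j$, then $\tau_{B_m}(x)=R(x)+\tau_{B_m}(Sx)$ for all $m\in I_j$. This gives (i), and (ii) follows from \eqref{eq:type}.

For (iii), let $D$ be the shadow of the last target of level $j$, so that $\nu(D)>2^{-j-1}$. We claim that $A^{(k)}=A_j\cap\{\sigma_D<k\}$ has type $(k,Ck^2)$.

Fix a $k$-cylinder $w$. The times $0\le n<R_k(w)$ make up $k$ excursions, so at most $kQ$ of them are exceptional. If $\sigma_D<k$, then $\tau_{B_m}<R_k$ for all $m\in I_j$, so only $m\le R_k(w)$ contribute to $A^{(k)}$. Discard each $m$ for which $T^nw\subset B_m$ at some non-exceptional time $n<m$, since then $w\cap\{\tau_{B_m}\ge m\}$ is empty. For each remaining $m$,
\[
w\cap\{\tau_{B_m}\ge m\}=w\setminus\bigcup_{n<m,\ n\text{ exceptional}}T^{-n}B_m,
\]
which is a union of at most $kQ+1$ intervals. Among the remaining $m$ that are preceded by the same exceptional times, the largest $m$ gives the largest set. So at most $kQ+1$ values of $m$ are needed. As $\{\sigma_D<k\}$ has type $(k,kQ)$, the claim follows.

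Given $n$, take $k=\lfloor n/2\rfloor$. By \eqref{eq:type} and Lemma~\ref{lem:avoid},
\begin{align*}
\nu(A_j\cap S^{-n}A_j)&\le\nu(A^{(k)}\cap S^{-n}A_j)+\nu(\{\sigma_D\ge k\}\cap S^{-n}A_j)\\
&\le p_j^2+Ck^2\theta^kp_j+Ce^{-c2^{-j}k}p_j .
\end{align*}
Summing over $n$ gives (iii).
\end{proof}

\subsection{Conditions in terms of the return time}

Let $m_j=\min I_j$. Since $\sum_{j:\,m_j\le m}2^j\asymp1/\lambda_m$, every sequence $\phi(m)$ decreasing to $0$ satisfies
\begin{equation}\label{eq:sum}
\sum_j2^j\phi(m_j)\asymp\sum_m\frac{\phi(m)-\phi(m+1)}{\lambda_m}.
\end{equation}

\begin{cor}\label{cor:tail}
Let the targets be tame.
\begin{enumerate}[label=(\alph*)]
\item For large $j$ we have $\nu(A_j)\le C2^j/a(m_j)$. In particular, $\E$ has full measure if $\sum_j2^j/a(m_j)<\infty$.
\item Suppose that the $B_m\subset Y$ shrink to a point which is interior to a $k$-cylinder for every $k$. If $\sum_j2^j\nu(R\ge m_j)=\infty$, or equivalently $\int\lambda_R^{-1}\dd\nu=\infty$, then $\E$ is null.
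\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $D$ be the shadow of the last target of level $j$, and let $f=\min(R/m_j,1)$. On $A_j$ we have $R_{\sigma_D+1}\ge m_j$, and hence
\begin{equation}\label{eq:wald}
\sum_{k\ge0}1_{\{\sigma_D\ge k\}}\,f\circ S^k\ge1\qquad\text{on }A_j.
\end{equation}
By Lemma~\ref{lem:avoid}, the integral of the left-hand side is at most $C2^j\int f\dd\nu=C2^j/a(m_j)$.

(b) Let $B=B_{m_j}$, $E=\{R\ge m_j\}$ and $K=2^{j-2}$. Choose $n_0$ with $\sum_{n>n_0}C_0\theta^n\le\frac14$. For large $j$, the interval $B$ lies in a fixed $(n_0+1)$-cylinder, and so $B\cap S^{-n}E=\emptyset$ for $0\le n\le n_0$. The sets $G_k=\{\sigma_B>k\}\cap S^{-k}E$ are contained in $A_j$, and for $k<K$,
\[
\nu(G_k)\ge\nu(E)-\sum_{n_0<n\le k}\nu(B\cap S^{-n}E)\ge\tfrac12\nu(E).
\]
Put $u=K\nu(E)$. Then $Z=\sum_{k<K}1_{G_k}$ has mean at least $u/2$. Since $Z\le\sum_{k<K}1_E\circ S^k$, its second moment is at most $u^2+Cu$ by \eqref{eq:var}. Hence $\nu(A_j)\ge\nu(Z>0)\ge c\min(1,u)$. Now use Theorem~\ref{thm:wiener} and \eqref{eq:sum}.
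\end{proof}

When $R=1$, the series in (a) is the one in Kelmer's sufficient condition for homogeneous flows \cite{Kelmer}. It is then not necessary, by \eqref{eq:klass}. For heavy tails, (b) shows that it is.

\section{The Robbins--Siegmund series for typical centres}\label{sec:RS}

In this section $B_m=Y\cap B(y,r_m)$, with $r_m$ non-increasing and $0<\lambda_m\to0$.

\begin{theorem}\label{thm:RS}
For $\nu$-almost every $y$ and every such sequence of radii, $\E$ has full measure if and only if
\begin{equation}\label{eq:RS2}
a(m)\lambda_m\to\infty\qquad\text{and}\qquad\sum_{k\ge1}\int\lambda_{R_k}e^{-k\lambda_{R_k}}\dd\nu<\infty.
\end{equation}
\end{theorem}

Since $L_m=k$ when $R_k=m$, this is the same condition as \eqref{eq:RS}.

Put $U(x)=\nu\{z:|z-y|\le|x-y|\}$. Then $U$ is uniformly distributed on $[0,1]$, the sets $\{U\le u\}$ are balls centred at $y$, and $B_m=\{U\le\lambda_m\}$ up to a null set. We call $U_k=U\circ S^k$ the \emph{true marks}.

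We compare them with \emph{independent marks}. These are the coordinates $U_k$ of the second factor in $Y\times[0,1]^{\mathbb N_0}$, equipped with the product $\nu^*$ of $\nu$ and the Lebesgue measures. For either kind of marks, let
\[
\sigma(u)=\inf\{k\ge0:U_k\le u\},\qquad\tau_m=R_{\sigma(\lambda_m)},\qquad\Gamma=\max_{m\in I_j}(\tau_m-m).
\]
The event $\{\Gamma\ge0\}$ is $A_j$ for the true marks. For the independent marks we call it $A_j^*$.

\subsection{The choice of centres}

Given $j$, put
\[
N=2^j,\qquad b=\lfloor N^{1/2}\rfloor,\qquad\eta=N^{-1/5}.
\]
Choose $q$ with $a(q)=N^{3/4}$ and let $f=\min(R/q,1)$, so that $\int f\dd\nu=N^{-3/4}$. By Lemma~\ref{lem:clock}, the time $q$ is long compared with $b$ returns and short compared with $N$ returns.

The next lemma says that a visit near a typical centre is rarely accompanied by another visit, or by a long excursion. The use of a maximal function to exclude short returns is due to Collet \cite{Collet}.

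\begin{lemma}\label{lem:centres}
For almost every $y$ and all large $j$, the ball $B=\{U\le2/N\}$ satisfies
\begin{align}
\nu\Bigl(B\cap\bigcup_{n=1}^bS^{-n}B\Bigr)&\le\eta\,\nu(B),\label{eq:G1}\\
\sum_{i\ge0,\ |i-k|\le b}\int1_B\circ S^k\cdot f\circ S^i\dd\nu&\le\eta\,\nu(B)\qquad\text{for all }k\ge0.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Choose $n_0$ with $C_0\theta^{n_0}\le\frac14$, and let $n\ge n_0$. Write $[x,x']$ for the interval between $x$ and $x'$, and put $\Delta_n=\{x:\nu[x,S^nx]\le2/N\}$. We first show that $\nu(\Delta_n)\le C/N$.

Cut $Y$ into four intervals $Y_s$ of measure $\frac14$. Let $w\in\cP_n$, let $x,x'\in\Delta_n\cap w\cap Y_s$, and put $J=[x,x']$. Applying \eqref{eq:H} with $k=0$ and $E=S^nJ$, we get $\nu(J)\le\frac12\nu(S^nJ)$. On the other hand, $S^nJ=[S^nx,S^nx']$ has measure at most $\nu(J)+4/N$. Hence $\nu(S^nJ)\le8/N$. So $S^n(\Delta_n\cap w\cap Y_s)$ lies in an interval of measure at most $8/N$, and \eqref{eq:H} with $\ell=0$ gives
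\[
\nu(\Delta_n\cap w\cap Y_s)\le8(\nu(w)+c_w)/N.
\]
Summing over $w$ and $s$ gives the desired bound.

Let $\mathcal L$ be the transfer operator of $S$ with respect to $\nu$, and put
\[
F_j=\sum_{n=n_0}^b1_{\Delta_n}+\sum_{i=0}^b(f\circ S^i+\mathcal L^if).
\]
Then $\int F_j\dd\nu\le CN^{-1/4}$. The Hardy--Littlewood weak type inequality holds for every finite Borel measure on the line. Hence the centres $y$ for which $F_j$ has average greater than $\eta$ on some ball about $y$ form a set of measure at most $CN^{-1/20}$. This is summable in $j$. So for almost every $y$ we have $\int_BF_j\dd\nu\le\eta\,\nu(B)$ for all large $j$, which implies \eqref{eq:G2}.

It also implies \eqref{eq:G1}. Indeed, $B\cap S^{-n}B\subset\Delta_n$ for $n\ge n_0$. Moreover, almost every $y$ is non-periodic, lies in the support of $\nu$, and is interior to an $n_0$-cylinder. For such $y$ and large $j$, we have $B\cap S^{-n}B=\emptyset$ for $1\le n<n_0$.
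\end{proof}

\subsection{Comparison with independent marks}

We use the blocking method of extreme value theory. The additional point is that the time spent in the gaps between blocks is not bounded. We show that it is small compared with the fluctuations of $\Gamma$.

\begin{prop}\label{prop:compare}
If $y$ is as in Lemma~\ref{lem:centres}, then $|\nu(A_j)-\nu^*(A_j^*)|\le C2^{-j/10}$ for all large $j$.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(N^{-1/10})$. For large $j$, the independent marks satisfy the analogues of \eqref{eq:G1} and \eqref{eq:G2}, since $2b/N\le\eta$ and $(2b+1)N^{-3/4}\le\eta$. We treat both kinds of marks at once, writing $\PP$ for the probability. We show that $\PP(\Gamma\ge0)$ differs by a negligible amount from a number which does not depend on the kind of marks.

\emph{Step 1: blocks.} Put $\ell=j^2$, $b_0=b-\ell$, $M=\lfloor N^{0.51}\rfloor$ and $\delta=N^{-2}$. For $0\le i<M$, block $i$ consists of the indices $ib\le k<ib+b_0$. The other indices below $Mb$ form the gaps. Let $\rho_i$ be the sum of $R\circ S^k$ over block $i$. Let $d_i$ be the minimum of $\delta\lceil U_k/\delta\rceil$ over block $i$ if this minimum is at most $2/N$, and let $d_i=\infty$ otherwise. Note that $2/N$ and $1/(2N)$ are multiples of $\delta$. By \eqref{eq:G2},
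\begin{equation}\label{eq:feedback}
\EE\bigl[\min(\rho_i/q,1)\,1_{\{d_i<\infty\}}\bigr]\le2b\eta/N.
\end{equation}
The following events have negligible probability.
\begin{itemize}
\item Some index in a gap has $U_k\le2/N$. The probability is at most $2M\ell/N$.
\item The sum of $R\circ S^k$ over the gaps is at least $q$. By Markov's inequality for $f$, the probability is at most $M\ell N^{-3/4}$.
\item Some block has $d_i<\infty$ and $\rho_i\ge q$. By \eqref{eq:feedback}, the probability is at most $2Mb\eta/N=O(N^{-0.19})$.
\item We have $\sigma(1/(2N))\ge Mb$. The probability is at most $C\exp(-cN^{0.01})$, by Lemma~\ref{lem:avoid} or by independence.
\end{itemize}
For sequences $\rho$ and $d$ of length $M$, let $\iota(u)$ be the first $i$ with $d_i\le u$, or $M$ if there is none. Put
\[
\Phi(\rho,d)=\max_{m\in I_j}\Bigl(\sum_{i<\iota(\lambda_m)}\rho_i-m\Bigr).
\]
Suppose that none of the four events occurs, and let $m\in I_j$. Then $\sigma(\lambda_m)$ lies in a block with $d_i-\delta\le\lambda_m$. Also $\iota(\lambda_m)<M$, and $\sigma(\lambda_m)$ comes no later than block $\iota(\lambda_m)$. Hence
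\begin{equation}\label{eq:sandwich}
\Phi(\rho,d-\delta)\le\Gamma\le\Phi(\rho,d)+2q.
\end{equation}

\emph{Step 2: making the blocks independent.} For the true marks, every event determined by $(\rho_0,d_0)$ has type $(b_0,CN^3)$. The later pairs are functions of $S^bx$ with countably many values. Applying \eqref{eq:type} to each of these values, and using induction, we find that the law of $(\rho_i,d_i)_{i<M}$ is within $CMN^3\theta^\ell$ of the product of its marginals in total variation. This is negligible. For the independent marks, the same argument applies to $(\rho_i)_{i<M}$, and the $d_i$ are already independent of everything else. So in computing the laws of $\Phi(\rho,d)$ and $\Phi(\rho,d-\delta)$, we may assume that the pairs $(\rho_i,d_i)$ are i.i.d.

\emph{Step 3: separating times from marks.} Let $(\rho',d')$ be an independent copy of $(\rho,d)$. Put $\tilde\rho_i=\rho_i$ if $d_i=d_i'=\infty$, and $\tilde\rho_i=\rho_i'$ otherwise. On the event $d_i=d_i'=\infty$, the variables $\rho_i$ and $\rho_i'$ have the same law. Hence $(\tilde\rho,d)$ has the law of $(\rho',d)$, in which times and marks are independent.

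We have $|\tilde\rho_i-\rho_i|\le(\rho_i+\rho_i')(1_{\{d_i<\infty\}}+1_{\{d_i'<\infty\}})$. By \eqref{eq:feedback} and Markov's inequality,
\[
\PP\Bigl(\sum_{i<M}|\tilde\rho_i-\rho_i|\ge q\Bigr)\le2M\Bigl(\frac{2b\eta}N+bN^{-3/4}\,\frac{2b}N\Bigr),
\]
which is negligible. Outside this event, replacing $\rho$ by $\tilde\rho$ changes $\Phi$ by at most $q$.

\emph{Step 4: the law of the marks.} Let $\bar d_i$ be i.i.d.\ and independent of $\tilde\rho$, taking each of the values $\delta,2\delta,\dots,2/N$ with probability $b_0\delta$, and the value $\infty$ otherwise. The variable $d_0$ takes each of these finite values with probability at most $b_0\delta$. Decomposing according to the last index in the block with $U_k\le2/N$, and using \eqref{eq:G1}, we get $\PP(d_0<\infty)\ge(1-\eta)2b_0/N$. So the laws of both $d_0$ and $d_0-\delta$ are within $2b\eta/N+b\delta$ of the law of $\bar d_0$. Multiplied by $M$, this is negligible.

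Put $\bar\Gamma=\Phi(\tilde\rho,\bar d)$. Its law does not depend on the kind of marks. By \eqref{eq:sandwich} and Steps 2--4, up to negligible errors,
\begin{equation}\label{eq:twosided}
\PP(\bar\Gamma\ge q)\le\PP(\Gamma\ge0)\le\PP(\bar\Gamma\ge-3q).
\end{equation}

\emph{Step 5: a shift by $4q$ does not matter.} Put $M'=\lfloor N^{3/8}\rfloor$ further independent copies of $(\tilde\rho_0,\bar d_0)$ in front of the sequence, and remove its last $M'$ terms. The resulting value $\bar\Gamma'$ of $\Phi$ has the same law as $\bar\Gamma$. We claim that, outside an event of negligible probability:
\begin{itemize}
\item all the new marks are infinite;
\item one of the retained marks is at most $1/(2N)$;
\item the new times add up to at least $4q$.
\end{itemize}
The first statement fails with probability at most $2M'b/N=O(N^{-1/8})$, and the second with probability at most $(1-b_0/(2N))^{M-M'}$.

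For the third, note that $\min(\tilde\rho_0/q,1)$ has the law of $\min(Z,1)$, where $Z=\sum_{k<b_0}f\circ S^k$. We have $\EE Z=b_0N^{-3/4}\le1$, and $\EE Z^2\le C\EE Z$ by \eqref{eq:var}. The Cauchy--Schwarz inequality gives
\[
\EE\min(Z,1)\ge\frac{(\EE Z)^2}{\EE[Z\max(Z,1)]}\ge cN^{-1/4}.
\]
A sum of $M'$ independent copies of $\min(Z,1)$ thus has mean at least $cN^{1/8}$, and variance at most its mean. It is smaller than $4$ with probability $O(N^{-1/8})$. This proves the claim.

When the three statements hold, $\bar\Gamma'\ge\bar\Gamma+4q$. So $\PP(\bar\Gamma\ge-3q)\le\PP(\bar\Gamma\ge q)$ up to a negligible error. By \eqref{eq:twosided}, $\PP(\Gamma\ge0)-\PP(\bar\Gamma\ge0)$ is negligible for both kinds of marks.
\end{proof}

\subsection{Evaluation of the series}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
By Theorem~\ref{thm:wiener} and Proposition~\ref{prop:compare}, it suffices to show that $\sum\nu^*(A_j^*)<\infty$ is equivalent to \eqref{eq:RS2}. We work with the independent marks. As in \cite{BN}, we count the moments at which a run of misses ends.

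We first reformulate the two conditions in \eqref{eq:RS2}. We have $\nu^*(\tau_m\ge m)=\int(1-\lambda_m)^{L_m}\dd\nu$. Since $L_m\le k$ if and only if $R_k\ge m$, Lemma~\ref{lem:clock} shows that both $L_m/a(m)$ and $a(m)/L_m$ are tight. So the first condition says that
\begin{equation}\label{eq:first}
\nu^*(\tau_m\ge m)\to0.
\end{equation}
Next,
\[
\sum_m\nu^*(\tau_m=m)=\sum_{k\ge1}\int\lambda_{R_k}(1-\lambda_{R_k})^k\dd\nu.
\]
For $k\ge4$, we have $(1-\lambda)^k\le e^{-k\lambda}\le e(1-\lambda)^k$ if $\lambda\le k^{-1/2}$, while $e^{-k\lambda}\le e^{-\sqrt k}$ otherwise. So the second condition says that
\begin{equation}\label{eq:second}
\sum_m\nu^*(\tau_m=m)<\infty.
\end{equation}

Suppose that $\sum\nu^*(A_j^*)<\infty$. Then \eqref{eq:first} is immediate. Call an index $k$ an \emph{end} of level $j$ if $m=R_k$ lies in $I_j$ and $\sigma(\lambda_m)=k$. This is decided by $x$ and $U_0,\dots,U_k$, and an end of level $j$ exists only on $A_j^*$. After the first end, every further end has a mark at most $2^{-j}$, and there are no more ends after a mark at most $2^{-j-1}$. The conditional expectation of the number of further ends is therefore at most $2$. Hence $\sum_{m\in I_j}\nu^*(\tau_m=m)\le3\nu^*(A_j^*)$, and \eqref{eq:second} follows.

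Conversely, assume \eqref{eq:first} and \eqref{eq:second}. Almost surely, $\tau_m<m$ for infinitely many $m$, and $\tau_m=m$ for only finitely many $m$. As $\tau_m$ is non-decreasing, $\tau_m\ge m$ and $\tau_{m+1}<m+1$ together imply $\tau_m=m$. So almost surely $\tau_m<m$ for all large $m$, that is, $\nu^*(\limsup A_j^*)=0$.

To conclude that $\sum\nu^*(A_j^*)<\infty$, we apply Proposition~\ref{prop:BC} to the product of $S$ and the shift, with $D_j=\{U_0\le2^{-j}\}$. Conditions (i) and (ii) are clear. Condition (iii) is verified as in Theorem~\ref{thm:wiener}, splitting $A_j^*$ according to whether $\sigma(2^{-j-1})<k$. For fixed marks, $A_j^*\cap\{\sigma(2^{-j-1})<k\}$ is a union of $k$-cylinders which depends only on $U_0,\dots,U_{k-1}$. We may therefore apply \eqref{eq:type} and integrate over the marks. The event $\{\sigma(2^{-j-1})\ge k\}$ has probability $(1-2^{-j-1})^k$ and is independent of $x$ and of the later marks, which replaces Lemma~\ref{lem:avoid}.
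\end{proof}

\section{Results on points which hit infinitely often}\label{sec:io}

\begin{theorem}\label{thm:io}
Let $Y$ be a Gibbs section, and let $B_m\subset Y$ be nested intervals with $\lambda_m\to0$. Then $\Aio$ has full measure if $\sum(a(m+1)-a(m))\lambda_m=\infty$, and is null otherwise.
\end{theorem}

\begin{proof}
For a Gibbs section, \eqref{eq:H} gives
\begin{equation}\label{eq:gibbs}
\nu(w\cap S^{-k}E)\le C\nu(w)\nu(E)\qquad(w\in\cP_k).
\end{equation}
Let $G_0=Y$, and $G_k=\{x:S^kx\in B_{R_k(x)}\}$ for $k\ge1$. Then $\Aio\cap Y=\limsup G_k$. Put $g_k=\nu(G_k)$, $u_k=\int\lambda_{R_k}\dd\nu$ and $s_n=\sum_{k\le n}g_k$. By \eqref{eq:gibbs}, $g_k\le Cu_k$.

For a reverse bound, fix $\ell$ with $C_0\theta^\ell\le\frac12$. By \eqref{eq:H}, and \eqref{eq:gibbs} used twice, there is a $K\ge\ell$ such that
\[
\nu\bigl(w\cap S^{-k}\{R_\ell\le K\}\cap S^{-k-\ell}E\bigr)\ge\tfrac14\nu(w)\nu(E)
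\]
for all $k$, $w\in\cP_k$ and $E$. Take $E=B_{R_k(w)+K}$ and sum over $w$. Since $R_{k+K}\ge R_k+K$, we get $g_{k+\ell}\ge\frac14u_{k+K}$. Hence $\sum_{1\le k\le n}u_k\le4s_n+K$.

Now let $w\in\cP_k$ and $B=B_{R_k(w)}$. Write $i=i_1+i_2\ge1$ with $i_1=\lceil i/2\rceil$. As the targets are nested, $x\in w\cap G_k\cap G_{k+i}$ implies $S^kx\in B\cap S^{-i_1}(G_{i_2}\cap S^{-i_2}B)$. Therefore
\[
\nu(w\cap G_k\cap G_{k+i})\le C\nu(w)\bigl(\nu(B)+C_0\theta^{i_1}\bigr)\min(g_{i_2},\nu(B))\le C\nu(w)\nu(B)(g_{i_2}+\theta^{i_1}).
\]
Summing over $w$, $i$ and $k$, we obtain $\sum_{k,k'\le n}\nu(G_k\cap G_{k'})\le Cs_n^2$. By \eqref{eq:KS}, the Borel--Cantelli lemma and Lemma~\ref{lem:01}, the set $\Aio$ has full measure if $\sum u_k=\infty$, and is null otherwise.

Finally, $\sum_{k\ge1}u_k=\sum_m(\lambda_m-\lambda_{m+1})\int(L_{m+1}-1)\dd\nu$. After summation by parts, it remains to show that $\int L_m\dd\nu=\sum_{k\ge0}\nu(R_k<m)$ is comparable to $a(m)$. The lower bound follows from Lemma~\ref{lem:clock}. If $k$ is the integer part of a sufficiently large constant multiple of $a(m)$, then Lemma~\ref{lem:clock} and \eqref{eq:gibbs} give $\nu(R_{sk}<m)\le2^{-s}$ for all integers $s\ge1$. This gives the upper bound.
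\end{proof}

\section{Application to examples}\label{sec:examples}

\subsection{Gibbs--Markov maps and Rychlik maps}

A Gibbs--Markov map is a uniformly expanding Markov map with bounded (H\"older) distortion, whose branches have images of measure bounded below. If it is mixing, then there are $C$ and $\vartheta<1$ such that $\nu(v)\le C\vartheta^k$ and
\begin{equation}\label{eq:psi}
|\nu(v\cap S^{-k-\ell}E)-\nu(v)\nu(E)|\le C\vartheta^\ell\nu(v)\nu(E)
\end{equation}
for all $v\in\cP_k$, all $E$ and all $\ell\ge0$; see \cite[Section~4.7]{Aaronson} and \cite{AD}.

Let $J\subset w\in\cP_k$ be an interval, and put $n=\lfloor\ell/2\rfloor$. Then $J$ is a union of $(k+n)$-cylinders and of parts of at most two more. By \eqref{eq:psi} with $\ell=0$, each of the latter two has measure at most $C\vartheta^n\nu(w)$. Applying \eqref{eq:psi} to all these cylinders gives \eqref{eq:H} with $\theta=\vartheta^{1/2}$ and $c_w=C\nu(w)$. So $Y$ is a Gibbs section.

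A Rychlik map need not be Markov. It has countably many monotone branches and a conformal measure $\mathfrak m$. The weight of its transfer operator $P$, set to zero at the endpoints of the branches, has bounded variation and supremum less than $1$. Write $\|u\|=\var u+\sup|u|$. If the invariant measure $\nu=h\mathfrak m$ is mixing and $\inf h>0$, then by \cite{Rychlik},
\[
\sup_k\sum_{w\in\cP_k}\|P^k(h1_w)\|<\infty,\qquad
\Bigl\|P^\ell u-h\int u\dd\mathfrak m\Bigr\|\le C\theta^\ell\|u\|.
\]
For an interval $J\subset w$, take $u=P^k(h1_J)=1_{S^kJ}P^k(h1_w)$. Then $\|u\|\le3\|P^k(h1_w)\|$ and $\nu(J\cap S^{-k-\ell}E)=\int_EP^\ell u\dd\mathfrak m$. This gives \eqref{eq:H} with $c_w=C\|P^k(h1_w)\|/\inf h$. So $Y$ is a mixing section.

Parts (a), (b) and (d) of Theorem~\ref{thm:main} are now Theorems~\ref{thm:wiener}, \ref{thm:RS} and \ref{thm:io}. Under the assumption of part (c) we have $1/a(m)\asymp\nu(R\ge m)$, so the two series in Corollary~\ref{cor:tail} converge together. This proves Theorem~\ref{thm:main}.

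\subsection{The Manneville--Pomeau map}

Let $x_0=\frac12$, and let $x_{i+1}<\frac12$ be defined by $Tx_{i+1}=x_i$. Put $J_0=[\frac12,1)$ and $J_i=[x_i,x_{i-1})$. Choose $n$ so that the centre is interior to $Y=[x_n,1)$. Then $B_m\subset Y$ for large $m$, and the first few targets play no role. Scaling $\mu$ does not affect Theorem~\ref{thm:MP}, so we take $\mu(Y)=1$.

Let $\cP$ consist of $J_1,\dots,J_n$ and the intervals $J_0\cap T^{-1}J_i$, $i\ge0$. The return map sends each of these onto one of $J_0,\dots,J_n$. It is uniformly expanding, irreducible and aperiodic. It is well known that it has bounded distortion, that $x_i\asymp i^{-1/\alpha}$, and that the density of $\mu$ is bounded above and below on $Y$ \cite{Thaler,Young}. Hence $S$ is a mixing Gibbs--Markov map, and
\[
\nu(R\ge m)\asymp m^{-1/\alpha},\qquad
a(m)\asymp\begin{cases}m^{1/\alpha}&\text{if }\alpha>1,\\ m/\log(m+1)&\text{if }\alpha=1.\end{cases}
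\]
The endpoints of cylinders, other than $1$, are preimages of $0$. So the centre is interior to a $k$-cylinder for every $k$.

By \eqref{eq:sum}, $\Sigma\asymp\sum_j2^jm_j^{-1/\alpha}$. Part (a) of Theorem~\ref{thm:MP}, and part (b) for $\alpha>1$, now follow from Corollary~\ref{cor:tail}. Part (c) follows from Theorem~\ref{thm:io} and summation by parts.

It remains to prove (b) for $\alpha=1$. By Theorem~\ref{thm:wiener}, it suffices to show that
\begin{equation}\label{eq:alpha1}
\nu(A_j)\le C\bigl(2^j/m_j+j^{-2}\bigr)
\end{equation}
for large $j$. Write $m=m_j$ and $N=2^j$. If $m>4^j$, then \eqref{eq:alpha1} follows from Corollary~\ref{cor:tail}(a), so assume that $m\le4^j$. The sequence $t_i=i\lambda_i/\log i$ is eventually non-decreasing and $\sum1/(t_i\,i\log i)<\infty$, which forces $t_i/\log\log i\to\infty$. As $m\ge Nt_m\log m$, it follows that
\begin{equation}\label{eq:big}
m/(Nj\log j)\to\infty.
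\end{equation}

Let $D$ be the last target of level $j$. By Lemma~\ref{lem:avoid}, there is an integer $K\le CN\log j$ with $\nu(\sigma_D\ge K)\le j^{-2}$. Write $\min(R/m,1)=f_1+f_2$, where $f_1$ is the restriction to $\{R\le m/j^3\}$. By \eqref{eq:wald}, on $A_j\cap\{\sigma_D<K\}$ one of
\[
Z_1=\sum_{k<K}f_1\circ S^k,\qquad Z_2=\sum_{k<K}1_{\{\sigma_D\ge k\}}\,f_2\circ S^k
\]
is at least $\frac12$. The mean of $Z_1$ is at most $CKj/m$, which tends to $0$ by \eqref{eq:big}. By \eqref{eq:var} and Chebyshev's inequality, $\nu(Z_1\ge\frac12)\le Cj^{-3}$.

The tail of $R$ gives $\int f_2^2\dd\nu\le C/m$ and $\int f_2\dd\nu\le C(\log j)/m$. Using Lemma~\ref{lem:avoid}, then \eqref{eq:gibbs}, and then \eqref{eq:big}, we get
\[
\int Z_2^2\dd\nu\le CN\sum_{i<K}\int f_2\cdot f_2\circ S^i\dd\nu\le CN\Bigl(\frac1m+\frac{K(\log j)^2}{m^2}\Bigr)\le\frac{CN}m.
\]
This proves \eqref{eq:alpha1}, and completes the proof of Theorem~\ref{thm:MP}.

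The monotonicity assumption for $\alpha=1$ cannot simply be removed. Let $n_i=2^{2^i}$, and for large $m$ let $\lambda_m$ be the minimum of $(\log m)^2/m$ and the numbers $(\log n_i)/n_i$ with $n_i\le m$. Then $\Sigma<\infty$, but $a(n_i)\lambda_{n_i}$ is bounded. So $\E$ is null for almost every centre, by Theorem~\ref{thm:RS}. For irregular sequences such as this one, the exact criteria are those of Theorem~\ref{thm:main}(a) and (b).

\subsection{Recurrent Markov chains}

Let $X$ be the space of one-sided paths, $T$ the shift, and $\mu$ the $\sigma$-finite stationary Markov measure which gives mass $1$ to $Y=\{X_0=o\}$. This system is conservative and ergodic \cite[Section~4.5]{Aaronson}. Put $B_m=\{X_0\in V_m\}$.

Under $\nu$, the successive excursions from $o$ are i.i.d. There are countably infinitely many possible excursions. Assign to each of them a subinterval of $[0,1)$ whose length is its probability. This identifies $(Y,\nu,S)$ with a piecewise linear map with full branches and Lebesgue measure. Such a map satisfies \eqref{eq:psi} with zero on the right-hand side, so $Y$ is a Gibbs section.

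Each excursion determines the states it visits, so there are no exceptional times in Definition~\ref{def:tame}. We have $\lambda_m>0$ by irreducibility, and $\lambda_m\to0$ because excursions are finite. The targets are therefore tame, and Theorem~\ref{thm:MC} follows from Theorem~\ref{thm:wiener}.

\begin{thebibliography}{99}

\bibitem{Aaronson} J. Aaronson, \emph{An introduction to infinite ergodic theory}, American Mathematical Society, 1997.

\bibitem{AD} J. Aaronson, M. Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. 1 (2001), 193--237.

\bibitem{BN} O. Barndorff-Nielsen, \emph{On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables}, Math. Scand. 9 (1961), 383--394.

\bibitem{Chung} K. L. Chung, \emph{On the maximum partial sums of sequences of independent random variables}, Trans. Amer. Math. Soc. 64 (1948), 205--233.

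\bibitem{Collet} P. Collet, \emph{Statistics of closest return for some non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 21 (2001), 401--420.

\bibitem{DKS} A. Dembo, A. Kagan, L. A. Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{Erickson} K. B. Erickson, \emph{The strong law of large numbers when the mean is undefined}, Trans. Amer. Math. Soc. 185 (1973), 371--381.

\bibitem{GHPZ} S. Galatolo, M. Holland, T. Persson, Y. Zhang, \emph{Anomalous time-scaling of extreme events in infinite systems and Birkhoff sums of infinite observables}, arXiv:1810.10742.

\bibitem{Hirsch} W. M. Hirsch, \emph{A strong law for the maximum cumulative sum of independent random variables}, Comm. Pure Appl. Math. 18 (1965), 109--127.

\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde, T. Persson, \emph{Dichotomy results for eventually always hitting time statistics and almost sure growth of extremes}, arXiv:2109.06314.

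\bibitem{Kelmer} D. Kelmer, \emph{Shrinking targets for discrete time flows on hyperbolic manifolds}, Geom. Funct. Anal. 27 (2017), 1257--1287.

\bibitem{KKP} M. Kirsebom, P. Kunde, T. Persson, \emph{Shrinking targets and eventually always hitting points for interval maps}, Nonlinearity 33 (2020), 892--914.

\bibitem{Klass} M. J. Klass, \emph{The Robbins--Siegmund series criterion for partial maxima}, Ann. Probab. 13 (1985), 1369--1370.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas, F. K. Richter, \emph{Zero--one laws for eventually always hitting points in rapidly mixing systems}, arXiv:1904.08584.

\bibitem{KS} S. Kochen, C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.

\bibitem{RZ} S. Rechberger, R. Zweim\"uller, \emph{Return- and hitting-time distributions of small sets in infinite measure preserving systems}, arXiv:1503.05175.

\bibitem{RS} H. Robbins, D. Siegmund, \emph{On the law of the iterated logarithm for maxima and minima}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III (1972), 51--70.

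\bibitem{Rychlik} M. Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. 76 (1983), 69--80.

\bibitem{Thaler} M. Thaler, \emph{Estimates of the invariant densities of endomorphisms with indifferent fixed points}, Israel J. Math. 37 (1980), 303--314.

\bibitem{Young} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999), 153--188.

\end{thebibliography}

\end{document}
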